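\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\itshape Hybrid zones under strong genetic drift: a renormalised
Allen-Cahn equation, curvature flow and blocking in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
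\maketitle

\begin{abstract}
In the planar spatial $\Lambda$-Fleming-Viot process with selection against
heterozygotes, hybrid zones were known to follow curvature flow only when the
population density grows like a power of the scale of observation. We treat
every density, including a fixed one. On the scale $L$, and up to constant
factors, genetic drift of impact $u$ divides directional selection by
$Z=1+u\log L$ and selection against heterozygotes by $Z^3$. The allele
frequencies converge to the Allen-Cahn equation with these renormalised
coefficients. When the selection coefficient $s$ exceeds the resulting
threshold, the hybrid zone moves by curvature flow, with a forcing that drift
amplifies by $Z^{1/2}$. For fixed $u$ we prove this in the range
$(\log L)^3\ll sL^2\leq(\log L)^{4-\theta}$. We deduce the critical width at
which an opening in the habitat blocks the favoured allele.

These results confirm, after a correction of the scaling, a prediction of
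Etheridge, Freeman and Penington. They also show that the threshold for the
breakdown of hybrid zones proposed by Etheridge, Gooding and Letter is too
small by a factor $Z^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the effect of genetic drift on the equation
\[
(AC_\ep)\qquad
\partial_tv=\Delta v+\frac1{\ep^2}f_3(v)+\frac\nu\ep f_2(v),
\qquad x\in\RR^2,\ t>0,
\]
where
\[
f_2(v)=v(1-v),\qquad f_3(v)=v(1-v)(2v-1).
\]
Here $v$ is the frequency of an allele $a$ which competes with an allele $A$.
The term $f_3$ represents selection against $aA$ heterozygotes, and $f_2$ an
advantage of $a$ over $A$. For small $\ep$ the two alleles mix only in a thin
band, the \emph{hybrid zone}.

The equation presupposes an infinite population density. Etheridge, Freeman and
Penington \cite{EFP17} asked whether its description of the hybrid zone survives
the randomness of reproduction. Etheridge, Gooding and Letter \cite{EGL22} asked
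the same of the blocking of the zone by an opening in the habitat. Both papers
obtain positive answers when the density diverges rapidly, and \cite{EGL22}
gives a condition under which drift removes all trace of selection. Here we allow
an arbitrary density. Theorem~\ref{thm:pde} identifies the scaling limit,
Theorem~\ref{thm:flow} gives curvature flow, and Theorem~\ref{thm:block}
locates the transition between blocking and invasion. We work in two
dimensions, the case relevant to biology, in which drift acts on all scales.

\subsection{The deterministic case}

As $\ep\to0$, solutions of $(AC_\ep)$ converge to the indicator function of a
region whose boundary has outward normal velocity
\begin{equation}\label{flow}
V=\nu-\kappa,
\end{equation}
where $\kappa$ is the curvature, positive for a disc; see \cite{Che92,BSS93}. A
disc grows if its radius exceeds $1/\nu$ and shrinks if its radius is smaller.

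In a habitat with a boundary, a bistable front may come to a halt \cite{BBC16}.
For a corridor of half-width $r_0$ opening abruptly into a large region,
\cite{EGL22} shows that, for small $\ep$, the advance of $a$ is blocked if
$r_0<1/\nu$ and continues if $r_0>1/\nu$.

\subsection{Adding noise}

Fix a finite measure $\mu$ on $(0,1]$. We choose the unit of time so that
$\frac\pi4\int r^4\mu(dr)=1$, and put
\[
m=\pi\int r^2\mu(dr),\qquad \widehat\mu(dr)=\pi r^2\mu(dr)/m .
\]
The state of the population is a measurable function $w_t:\RR^2\to[0,1]$,
defined almost everywhere, which gives the local frequency of $a$.

\begin{definition}[Spatial $\Lambda$-Fleming-Viot process with selection, SLFVS]
\label{def:slfvs}
Let $u\in(0,1]$, $s\in[0,\frac12]$ and $\gamma\in[0,1]$. Events $(t,x,r)$ form
a Poisson process of intensity $u^{-1}dt\otimes dx\otimes\mu(dr)$. At an event,
potential parents are placed independently and uniformly in $B(x,r)$. One placed
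at $z$ has type $1$ (that is, $a$) with probability $w_{t-}(z)$, and type $0$
otherwise. The type $\alpha$ of the offspring is
\begin{enumerate}
\item with probability $s$, the majority type among three potential parents;
\item with probability $\gamma s$, the larger of the types of two potential
parents;
\item otherwise, the type of a single parent.
\end{enumerate}
On $B(x,r)$ we set $w_t=(1-u)w_{t-}+u\alpha$. Events of the first two kinds are
called selective.
\end{definition}

Up to a change of time, this is the model of \cite{EGL22}, in the equivalent form
with two kinds of selective event noted there. For its construction see
\cite{EVY20,EFP17}. The \emph{impact} $u$ is inversely proportional to the
population density. We take parameters $(u_n,s_n,\gamma_n)$ and scales
$L_n\to\infty$, and study
\[
w^n_t(x)=w_{L_n^2t}(L_nx).
\]

\subsubsection*{Earlier work}

\begin{theorem}[\cite{EFP17,Goo18,EGL22}, paraphrased]\label{thm:old}
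Let $L_n=n^\beta$.
\begin{enumerate}
\item Suppose that $u_n\asymp n^{2\beta-1}$ with $\beta<1/4$, that
$ms_nL_n^2=\ep_n^{-2}\to\infty$ with $\ep_n^{-2}=o(\log n)$, and that
$\gamma_n=\nu\ep_n$. Then the hybrid zone behaves as it does for $(AC_\ep)$.
\item Suppose that $u_n\log n\to\infty$ and $s_nL_n^2=o(u_n\log n)$. Then the
mean allele frequency follows the heat equation in the limit.
\end{enumerate}
\end{theorem}

Two predictions accompany these results. In \cite{EFP17}, curvature flow is
expected to persist for $u_n$ of order one, provided that
$\ep_n^{-1}=o(\log\log n)$. In \cite{EGL22}, the condition in part~2 is described
as essentially optimal, and a hybrid zone with a reduced critical radius is
expected when $s_nL_n^2\asymp u_n\log n$.

For directional selection alone and fixed $u$, the dual process converges to
branching Brownian motion when $sL^2\asymp\log L$ \cite{EFPS17}. A related
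logarithm appears in the width of a hybrid zone maintained by the environment
\cite{DZ07}. For perturbations of the voter model in dimension at least three,
reaction-diffusion limits are proved in \cite{CDP13}, and mean curvature flow in
\cite{HD21}. Closest to our argument is the work of Cox, Merle and Perkins
\cite{CMP10} and Cox and Perkins \cite{CP23} on planar lattice models. They found
that symmetric perturbations of the voter model are felt on a scale involving the
cube of a logarithm, and they obtained super-Brownian limits for a rare type.

\subsubsection*{The stochastic results}

Choose $r$ with law $\widehat\mu$ and place $k$ ancestral lineages independently
and uniformly in a ball of radius $r$. Let $q_k(t)$ be the probability that, in
the neutral model, no two of them have coalesced by time $t$
(see Section~\ref{sec:dual}). Write
\[
Z(L)=1+u\log L .
\]

\begin{proposition}\label{prop:q}
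For each $k\geq2$ there is a continuous function $C_k:[0,1]\to(0,\infty)$ with
$C_k(0)=1$ such that, uniformly in $u\in(0,1]$,
\[
Z(L)^{\binom k2}q_k(L^2)\to C_k(u)\qquad\text{as }L\to\infty .
\]
\end{proposition}

The lattice counterpart is in \cite{CMP10,CP23}. With $Z_n=1+u_n\log L_n$, define
the \emph{effective selection coefficients}
\begin{equation}\label{ab}
\ba_n=mC_3(u_n)\frac{s_nL_n^2}{Z_n^3},\qquad
\bb_n=mC_2(u_n)\frac{\gamma_ns_nL_n^2}{Z_n}.
\end{equation}

\begin{theorem}\label{thm:pde}
Let $(u_n)$ be any sequence in $(0,1]$. Suppose that $\ba_n\to\ba<\infty$ and
$\bb_n\to\bb<\infty$, and that $w^n_0=w_0$ for all $n$. Let $v$ solve
\[
\partial_tv=\Delta v+\ba f_3(v)+\bb f_2(v),\qquad v(0,\cdot)=w_0 .
\]
Then $\int w^n_t\psi\to\int v(t,\cdot)\psi$ in probability, for all $t>0$ and
$\psi\in C_c(\RR^2)$.
\end{theorem}

Suppose that $u_n\log L_n\to\infty$. On the borderline of
Theorem~\ref{thm:old}(2) we then have $\ba=0$, so the limit is the Fisher-KPP
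equation, or the heat equation if $\gamma_n\to0$. No hybrid zone forms there.
Selection against heterozygotes becomes visible only when $s_nL_n^2$ is of order
$Z_n^3$. The next results go beyond this threshold.

\begin{assumption}\label{ass}
Let $N_n=\min\{u_n^{-1}+\log L_n,\ L_n^{1/25}\}$. For some $\theta\in(0,1)$,
\[
\ba_n\to\infty,\qquad \ba_n\leq N_n^{1-\theta},\qquad
\bb_n/\sqrt{\ba_n}\to\nu\in[0,\infty).
\]
\end{assumption}

\begin{theorem}\label{thm:flow}
Let Assumption~\ref{ass} hold, and let $(D_t)_{t\in[0,T]}$ be a smooth family of
bounded domains moving by \eqref{flow}. Let $w^n_0=w_0$, where $\inf w_0>\frac12$
on each compact subset of $D_0$ and $\sup w_0<\frac12$ on each compact subset of
$\RR^2\setminus\overline{D_0}$. Then for every $t\in(0,T]$ and compact $K$,
\[
\EE\int_K|w^n_t-\1_{D_t}|\to0 .
\]
\end{theorem}

The width of the zone is of order $\ep_n=\ba_n^{-1/2}$. For fixed $u$, even
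$u=1$, the theorem allows $\ep_n^{-1}$ to be as large as
$(\log L_n)^{(1-\theta)/2}$. This proves the prediction of \cite{EFP17}, in a
wider range than expected, once $s_n$ is multiplied by $Z_n^3$. For
$u_n\asymp n^{2\beta-1}$ it allows every $\beta<1/2$, and $\ep_n^{-1}$ may grow
like a small power of $n$.

We turn to blocking, in the habitat
\[
\Omega=\{x_1<0\}\cup\{|x_2|<r_0\}.
\]
The unscaled population lives in $L_n\Omega$, and events change $w$ only there. If
the ball of an event meets the wall $\{x_1=0,\ |x_2|>L_nr_0\}$ and no other part
of the boundary, potential parents that fall outside are replaced by their mirror
images. This is the reflected sampling of \cite{EGL22}. For other balls meeting
the boundary we sample uniformly from the part inside the habitat; this choice
plays no role.

\begin{theorem}\label{thm:block}
Let Assumption~\ref{ass} hold, and start the process in $\Omega$ from
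$\1_{\{x_1\geq0\}}$.
\begin{enumerate}
\item If $\nu r_0<1$, then for every $M$ and every compact
$K\subset\{x_1<0,\ |x|>r_0\}$,
\[
\sup_{1\leq t\leq N_n^M}\EE\int_Kw^n_t\to0 .
\]
\item If $\nu r_0>1$, then for every compact $K\subset\Omega$ there is $t_K$ such
that $\EE\int_K(1-w^n_t)\to0$ for each $t\geq t_K$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{ab},
\[
\frac{\bb_n}{\sqrt{\ba_n}}=\gamma_nL_n\sqrt{ms_n}\times
\frac{C_2(u_n)}{\sqrt{C_3(u_n)}}\,Z_n^{1/2}.
\]
The first factor is the value without drift. Thus, up to constants, drift widens
the zone by $Z^{3/2}$, increases its speed by $Z^{1/2}$, and divides the critical
aperture by $Z^{1/2}$. It can carry the favoured allele through an opening that
blocks the deterministic equation, while the zone stays sharp.
\end{remark}

\begin{remark}
We do not expect the upper bound on $\ba_n$ to be necessary, but we have not
removed it. In particular, we do not prove curvature flow on arbitrarily large
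scales with both $u$ and $s$ fixed. Also, in the regime of
Theorem~\ref{thm:old}(1), the earlier papers locate the zone more precisely than
Theorem~\ref{thm:flow} does.
\end{remark}

\subsubsection*{Other selection rules}

At fixed density, the cubic $f_3$ does not depend on our choice of the majority
rule. Let events of the first kind instead use $k\geq3$ potential parents, and
let the offspring have type $1$ with probability $\lambda_j$ when $j$ of them do.
We call the rule \emph{symmetric} if $\lambda_0=0$ and
$\lambda_j+\lambda_{k-j}=1$ for all $j$.

\begin{theorem}\label{thm:rules}
Fix $u\in(0,1]$ and a symmetric rule. There is a constant $C_\lambda(u)$, given
by \eqref{Clambda}, with the following property. If $C_\lambda(u)>0$, then
Theorems~\ref{thm:pde}, \ref{thm:flow} and~\ref{thm:block} hold for this rule with
$u_n=u$, and with $C_\lambda$ in place of $C_3$ in \eqref{ab}. The constant is
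positive for the majority of any odd number $k\geq3$ of parents.
\end{theorem}

\subsection{Outline of the paper}

The proof of Theorem~\ref{thm:old}(1) couples the entire dual process to a
branching Brownian motion. For fixed $u$ our dual branches at a rate of order at
least $(\log L)^3$, and almost all branches are undone by coalescence. We avoid
it by working forwards in time. As in \cite{CMP10,CP23}, we replace the selection
term by its conditional expectation given a slightly earlier time. Only two or
three neutral lineages are then needed. The exponent $3$ arises because a majority
of three is decided by a single lineage as soon as any two of the three coalesce.

Section~\ref{sec:det} shows that the flow \eqref{flow} tolerates an error of
size $o(\ep)$ in each time step of length $\ep^2$. Section~\ref{sec:stoch} shows
that the smoothed allele frequencies solve the renormalised equation to this
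accuracy, and proves the four theorems. Proposition~\ref{prop:q} is proved in
Appendix~\ref{app:q}, and the boundary is treated in Appendix~\ref{app:wall}.

We write $P_t=e^{t\Delta}$ and $\langle f,g\rangle=\int fg$. Constants may depend
on $\mu$. Except in Section~\ref{sec:rules}, they never depend on $u$.

\section{Deterministic model}\label{sec:det}

Fix $\nu\in\RR$. Let $\cS_t$ be the solution operator of $(AC_\ep)$ with $\nu$
replaced by a nearby value $\nu_\ep$. It preserves order. By Gronwall's lemma, for
$[0,1]$-valued data,
\begin{equation}\label{lip}
|\cS_hw-\cS_hw'|\leq CP_h|w-w'|\qquad(h\leq2\ep^2).
\end{equation}
The function $\Phi(z)=(1+e^{-z})^{-1}$ satisfies
\begin{equation}\label{Phi}
\Phi'=f_2(\Phi),\qquad \Phi''=-f_3(\Phi),\qquad f_3'(\Phi)=6\Phi'-1 .
\end{equation}

\begin{definition}
Let $\beta\in(0,\frac14)$. A smooth function $d$ on $[0,T]\times\RR^2$ is a
$\beta$-barrier for $\nu$ if $d$, $\partial_td$, $\nabla d$ and $\nabla^2d$ are
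bounded by $1/\beta$, and
\[
|\nabla d|=1,\qquad \partial_td-\Delta d\leq\nu-8\beta
\qquad\text{on }\{|d|\leq\beta\}.
\]
\end{definition}

Let $(G_t)$ be a smooth family of bounded domains with $V<\nu-\kappa$. The signed
distance to $\partial G_t$, positive inside, satisfies
$\partial_td-\Delta d=V+\kappa$ on $\partial G_t$. After truncation it is
therefore a $\beta$-barrier for all small $\beta$, and $\{d(t,\cdot)>-\beta\}$ is
the $\beta$-neighbourhood of $G_t$.

\begin{proposition}\label{prop:det}
Given $\beta$ and $\nu$, there are $c_\beta,K_\beta,\ep_0>0$ with the following
property. Let $\ep\leq\ep_0$, $|\nu_\ep-\nu|\leq\beta$ and
$h\in[\ep^2/3,2\ep^2]$, and let $d$ be a $\beta$-barrier for $\nu$ on $[0,T]$.
Suppose that the functions $U_k:\RR^2\to[0,1]$ satisfy
\begin{align*}
U_0&\geq\tfrac12+\beta&&\text{on }\{d(0,\cdot)>-\beta\},\\
U_{k}&\geq\cS_hU_{k-1}-c_\beta\ep&&\text{on }\{d(kh,\cdot)>-\beta\},
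\quad 1\leq k\leq T/h .
\end{align*}
Then $U_k\geq\Phi(d(kh,\cdot)/\ep)-\beta\ep$ for
$K_\beta|\log\ep|\leq k\leq T/h$.
\end{proposition}

The proof adapts the classical construction of subsolutions \cite{Che92,BSS93}.

\subsection{Generation of an interface}

Let $\varrho=\ep|\log\ep|$, and suppose that $U_k\geq1-e_k\geq\frac12+\beta$ on
$B(x,\varrho)$. A spatially constant solution $\zeta\geq\frac12+\beta$ satisfies
$\zeta'\geq\frac\beta2\ep^{-2}(1-\zeta)$ when $\ep$ is small. Moreover
$P_h\1_{B(x,\varrho)^c}(x)=o(\ep)$. So \eqref{lip} and the hypothesis give
\[
1-U_{k+1}(x)\leq e_{k+1}:=e^{-\beta/6}e_k+2c_\beta\ep ,
\]
provided that $d((k+1)h,x)>-\beta$. Start with $e_0=\frac12-\beta$; then
$e_k\leq e_0$ for all $k$ if $\ep$ is small. Take $c_\beta$ small, $K_\beta$
large, and $k_0=\lceil K_\beta|\log\ep|\rceil$. Then $e_{k_0}\leq\beta\ep$. Both
$k_0\varrho$ and $k_0h$ tend to zero, so iteration gives
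$U_{k_0}\geq1-\beta\ep$ on $\{d(k_0h,\cdot)>-\beta/2\}$.

Put $\underline v=\Phi(d/\ep)-\beta\ep$. This is at most $1-\beta\ep$ everywhere
and is negative where $d\leq-\beta/2$. Hence $U_{k_0}\geq\underline v(k_0h,\cdot)$
on $\RR^2$.

\subsection{Propagation of the interface}

Write $\mathcal Nv=\partial_tv-\Delta v-\ep^{-2}f_3(v)-\nu_\ep\ep^{-1}f_2(v)$. By
\eqref{Phi},
\[
\mathcal N\underline v=\frac{\Phi'}\ep(\partial_td-\Delta d-\nu_\ep+6\beta)
+\frac{\Phi''}{\ep^2}(1-|\nabla d|^2)-\frac\beta\ep+O(1).
\]
Where $|d|\leq\beta$, the first term is negative and the second vanishes.
Elsewhere both are exponentially small. Thus
$\mathcal N\underline v\leq-\beta/(2\ep)$. It follows that, for a small constant
$c>0$, the function $\underline v+c\ep^{-1}(t-kh)$ is a subsolution on
$[kh,(k+1)h]$. If $U_k\geq\underline v(kh,\cdot)$, the comparison principle gives
\[
\cS_hU_k\geq\underline v((k+1)h,\cdot)+c\ep/3 .
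\]
Reduce $c_\beta$ so that $c_\beta\leq c/3$. Then
$U_{k+1}\geq\underline v((k+1)h,\cdot)$ where $d>-\beta$. The same holds
elsewhere, since there $\underline v<0$. Induction from $k_0$ proves
Proposition~\ref{prop:det}.\qed

\medskip
Note that $1-v$ solves $(AC_\ep)$ with $-\nu$ in place of $\nu$. Barriers for
$-\nu$ therefore give upper bounds.

\section{Stochastics}\label{sec:stoch}

\subsection{The dual process}\label{sec:dual}

In this subsection space and time are unscaled. Backwards in time, an event marks
each ancestral lineage in its ball independently with probability $u$. In the
\emph{neutral dual}, the marked lineages coalesce and jump to a uniform point of
the ball. Any subset of the lineages again follows the neutral dual.

We use the following consequence of the duality in
\cite[Proposition~1.7]{EVY20} and \cite[Section~3]{EFP17}. Sample $k$ types from
$w_t$, at locations having a joint density. Alternatively, run the neutral dual
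from these locations for time $t$, give each surviving lineage an independent type
sampled from $w_0$, and pass that type to its descendants. The two samples can be
coupled to agree unless a selective event marks a lineage. Their laws are
therefore within $2kmst$ in total variation.

\subsubsection*{Motion of a single lineage}

A lineage is a random walk $X$ with jump rate $m$ and jump intensity
\[
j(z)=\int\frac{|B(0,r)\cap B(z,r)|}{\pi r^2}\,\mu(dr).
\]
This is bounded, radial and supported in $B(0,2)$. Our normalisation gives
$\int z_1^2j(z)\,dz=2$. Apply the local limit theorem for densities
\cite[\S19]{BR76} conditionally on the number of jumps. It shows that the law of
$X(t)-X(0)$ is within $Ct^{-1/2}$ in total variation of the kernel of $P_t$, and
that
\begin{equation}\label{llt}
\sup_y\PP[X(t)\in B(y,\rho)]\leq C\rho^2/t\qquad(\rho\geq1).
\end{equation}

\subsubsection*{Coupling with independent walks}

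We construct $k$ lineages $\xi_1,\dots,\xi_k$ as follows. Each receives
independent \emph{proposals} at rate $m$. A proposal consists of a radius with
law $\widehat\mu$, a ball of that radius chosen uniformly among those covering the
lineage, and a uniform target in the ball. Every other lineage in the ball is
flagged with probability $u$. If none is flagged, the lineage moves to the target.
If $i-1\geq1$ are flagged, we speak of an \emph{encounter}. With probability $1/i$
the $i$ lineages then coalesce at the target, and otherwise nothing moves.

A given set of $i$ lineages, out of $i'$ in a ball, is moved at rate
$u^{i-1}(1-u)^{i'-i}$, so this is the neutral dual. Until the first encounter, the
lineages agree with the independent walks $X_i$ that perform every proposed jump.
Each encounter causes a coalescence with probability at least $1/k$, so
\begin{equation}\label{enc}
\PP[\text{an encounter by time }t]\leq k\,\PP[\text{a coalescence by time }t].
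\end{equation}

\begin{lemma}\label{lem:pair}
Let $\eta=\xi_1-\xi_2$ start at $z$, and let $\mathsf T$ be the coalescence time.
For $t\geq1$ and $\rho\geq1$:
\begin{enumerate}
\item $\PP[\mathsf T>t,\ |\eta_t|\leq\rho]\leq C\rho^2/t+2^{-\rho}$;
\item if $|z|\leq\sqrt t$, then
$\displaystyle\PP[\mathsf T\leq t]=
\frac{u\log\big(\sqrt t/(1+|z|)\big)+O(u)}{Z(\sqrt t)}$;
\item if $|z|\geq\rho$ and $\rho\leq\sqrt t$, then
$\PP[\mathsf T\leq t]\leq Cu\big(1+\log(\sqrt t/\rho)\big)/Z(\sqrt t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair survives more than $\rho$ encounters with probability at most
$2^{-\rho}$. If it has survived at most $\rho$ of them, then $\eta$ is within
$2\rho$ of $X_1-X_2$. Now \eqref{llt} gives part~1.

Let $\omega(z)=\int|B(0,r)\cap B(z,r)|\,\mu(dr)$. Encounters occur at rate
$2u\omega(\eta)$, and coalescence at rate $u\omega(\eta)$. The generator
$\mathcal L_0$ of $X_1-X_2$ has symbol $-\Psi$, where
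$\Psi(y)=2|y|^2+O(|y|^4)$ and $\Psi$ is bounded below on $\{|y|\geq1\}$. The
Fourier transform $\widehat\omega$ is nonnegative and integrable, with
$\widehat\omega(y)=4\pi+O(|y|^2)$. Consequently
\[
g(z)=\frac1{4\pi^2}\int\widehat\omega(y)\frac{1-\cos(y\cdot z)}{\Psi(y)}\,dy
\]
satisfies $\mathcal L_0g=\omega$ and $g(z)=\log(1+|z|)+O(1)$.

Let $\mathcal L$ be the generator of $\eta$ killed at $\mathsf T$. It differs from
$\mathcal L_0$ only through encounters, which take place in $B(0,2)$. Thus
$\mathcal L1=-u\omega$ and $\mathcal Lg=\omega+O(u\omega)$, whence
$\mathcal L(1+ug)=O(u^2\omega)$. Since
$\EE\int_0^{\mathsf T}u\omega(\eta_\sigma)\,d\sigma\leq1$, Dynkin's formula gives
\[
\EE\big[1+u\log(1+|\eta_t|);\,\mathsf T>t\big]=1+u\log(1+|z|)+O(u).
\]
If $|z|\leq\sqrt t$, then part~1 and the bound $\EE|\eta_t|^2\leq Ct$ show that
\[
\EE\big[\,|\log((1+|\eta_t|)/\sqrt t)|;\,\mathsf T>t\big]\leq C .
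\]
So the left side of the previous display is
$Z(\sqrt t)\PP[\mathsf T>t]+O(u)$, which proves part~2. Part~3 follows by applying
part~2 at time $\max(t,|z|^2)$.
\end{proof}

\subsection{The effective selection term}\label{sec:eff}

In this subsection and the next, $w$ denotes the process with space measured in
units of $\ell$ and time in units of $\ell^2$, where $\ell$ is large. Let
$(\cF_t)$ be its filtration. Set
\[
Z=Z(\ell),\qquad N=\min\{u^{-1}+\log\ell,\ \ell^{1/20}\},\qquad
\delta=1/N,\qquad t_0=\delta^{16},\qquad t_1=\delta^8 .
\]
Then
\begin{equation}\label{sizes}
Z\leq N,\qquad u/Z\leq\delta,\qquad \ell^{-1}\leq\delta^{20},\qquad
Z(\ell\delta^8)/Z=1+O(\delta\log N).
\end{equation}
Define the smoothed frequency $W_t=P_{t_1}w_t$, and
\[
\widetilde a=ms\ell^2q_3(\ell^2t_0),\qquad
\widetilde b=m\gamma s\ell^2q_2(\ell^2t_0),\qquad
F=\widetilde af_3+\widetilde bf_2 .
\]
We assume that $\widetilde a$ and $\widetilde b$ are at most some fixed bound, on
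which constants may depend. By Proposition~\ref{prop:q},
\begin{equation}\label{rate}
ms\ell^2\leq CZ^3\leq CN^3 .
\end{equation}
Let $\bar w_t(y,r)$ be the average of $w_t$ over $B(y,r/\ell)$, and put
\[
h^{(k)}_t(y)=\int f_k(\bar w_t(y,r))\,\widehat\mu(dr),\qquad
H_t=ms\ell^2\big(h^{(3)}_t+\gamma h^{(2)}_t\big).
\]
The field $H$ is the selection term. It can be of order $N^3$, but its
conditional expectation is bounded.

\begin{lemma}\label{lem:eff}
Uniformly in $t$, $y$ and the initial condition,
\begin{align}
\EE\big[h^{(2)}_{t+t_0}(y)\mid\cF_t\big]&\leq C/Z,\label{het}\\
\EE\big[H_{t+t_1}(y)\mid\cF_t\big]&=F(W_t(y))+O(\delta\log N).\label{sel}
\end{align}
\end{lemma}

\begin{proof}
By the Markov property we may take $t=0$. Choose $r$ with law $\widehat\mu$, and
sample types $\alpha_1,\dots,\alpha_k$ at independent uniform points of
$B(y,r/\ell)$. Then $h^{(k)}(y)$ is the mean of $R_k-\alpha_1$, where $R_2$ is
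the maximum of the types and $R_3$ is their majority. Over a time at most $t_1$,
replacing the sample by that obtained from the neutral dual costs
$O(N^3t_1)=O(\delta^5)$, by \eqref{rate}. If the two lineages coalesce, then
$R_2=\alpha_1$. Hence $\EE h^{(2)}_{t_0}(y)\leq q_2(\ell^2t_0)+C\delta^5$, which
gives \eqref{het}.

For \eqref{sel}, run the neutral dual for time $t_1$ and condition on its first
$t_0$ units of time. Let $W_0(y)+\Delta_i$ be the conditional mean of $\alpha_i$.
Each lineage is a copy of the rescaled walk, so the total variation estimate gives
\[
|\Delta_i|\leq C\Big(\frac{|\xi_i(t_0)-y|}{\sqrt{t_1}}+\frac{t_0}{t_1}
+\frac1{\ell\sqrt{t_1}}\Big),\qquad\text{and so}\qquad
\EE|\Delta_i|\leq C\delta^4 .
\]

Suppose that two lineages have coalesced by time $t_0$, and let $i$ be one of them.
Then $R_k=\alpha_i$, whatever the other type may be. The conditional mean of
$R_k-\alpha_1$ is $\Delta_i-\Delta_1$, so this case contributes $O(\delta^4)$.

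The complementary event has probability $q_k(\ell^2t_0)$. By
Lemma~\ref{lem:pair}(1), the probability that it occurs with two lineages within
$\delta^{10}$ of each other is $O(\delta^4)$. If all distances exceed
$\delta^{10}$, then by Lemma~\ref{lem:pair}(3), \eqref{enc} and \eqref{sizes}, the
conditional probability of an encounter during $[t_0,t_1]$ is $O(\delta\log N)$.
Up to this error the lineages are independent walks and their types are
independent. The conditional mean of $R_k-\alpha_1$ is then
$f_k(W_0(y))+O(\delta\log N+\sum_i|\Delta_i|)$. Altogether,
\begin{equation}\label{hk}
\EE h^{(k)}_{t_1}(y)=q_k(\ell^2t_0)\big[f_k(W_0(y))+O(\delta\log N)\big]
+O(\delta^4).
\end{equation}
Multiplying by $ms\ell^2$ or $m\gamma s\ell^2$ and using \eqref{rate} gives
\eqref{sel}.
\end{proof}

\subsection{The renormalised equation (proof of Theorem~\ref{thm:pde})}

The next estimate allows us to replace a process by its conditional expectation.

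\begin{lemma}\label{lem:lag}
Let $Y$ be progressively measurable, with $|Y_\sigma|\leq b_\sigma$ for a
deterministic function $b$. For $\tau>0$ and $p\geq2$,
\[
\Big\|\int_\tau^t\big(Y_\sigma-\EE[Y_\sigma\mid\cF_{\sigma-\tau}]\big)d\sigma
\Big\|_p\leq C_p\Big(\tau\int_0^tb_\sigma^2\,d\sigma\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For fixed $\sigma\in[0,\tau)$, the values of the integrand at the times
$\sigma+i\tau$ are martingale differences. Apply Burkholder's inequality to their
sum, integrate over $\sigma$, and use the Cauchy-Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:main}
Let $v$ solve $\partial_tv=\Delta v+F(v)$ with $v(0,\cdot)=W_0$. For each $T$ and
$p\geq2$ there is $C$ such that, for every initial condition,
\[
\sup_{t\leq T,\ x\in\RR^2}\|W_t(x)-v(t,x)\|_p\leq C\sqrt{\frac{\log N}{N}} .
\]
\end{proposition}

\begin{proof}
Fix $t$ and $x$. For $\sigma\in[0,t]$, let $\phi_\sigma$ be the kernel of
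$P_{t_1+t-\sigma}$ centred at $x$. Events arrive with intensity
$u^{-1}\ell^4d\sigma\,dy\,\mu(dr)$. An event in the ball $B=B(y,r/\ell)$ changes
$\langle w,\phi\rangle$ by $u\int_B\phi\,(\alpha-w)$, and $\alpha$ has mean
$\bar w+sf_3(\bar w)+\gamma sf_2(\bar w)$.

The term $\bar w$ produces the generator of the rescaled walk. Applied to $\phi$,
this differs from $\Delta\phi$ by at most $C\ell^{-1}\|\nabla^3\phi\|_1$ in $L^1$.
In the other terms, replacing the average of $\phi$ over $B$ by $\phi(y)$ costs at
most $CN^3\ell^{-1}\|\nabla\phi\|_1$. Both errors are $O(\delta)$ by
\eqref{sizes}. Since $(\partial_\sigma+\Delta)\phi=0$, we obtain
\begin{equation}\label{semi}
W_t(x)=P_tW_0(x)+\int_0^t\langle H_\sigma,\phi_\sigma\rangle\,d\sigma
+\mathcal M_t+O(\delta),
\end{equation}
where $(\mathcal M_\sigma)_{\sigma\leq t}$ is a martingale started from zero.

\emph{The selection term.} We have
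$|\langle H_\sigma,\phi_\sigma\rangle|\leq CN^3$, so the interval $[0,t_1]$
contributes $O(\delta^5)$. On the rest we use Lemma~\ref{lem:lag} with
$\tau=t_1$, at a cost of $CN^3\sqrt{t_1}=C\delta$, and then \eqref{sel}. Up to an
error $O(\delta\log N)$ in $L^p$, the integral in \eqref{semi} equals
\[
\int_{t_1\wedge t}^tP_{t_1+t-\sigma}F(W_{\sigma-t_1})(x)\,d\sigma
=\int_0^tP_{t-\sigma}F(W_\sigma)(x)\,d\sigma+O(t_1).
\]

\emph{The martingale.} Let $\phi^*_\sigma(y)$ be the maximum of $\phi_\sigma$ on
$B(y,1/\ell)$. Since $\alpha\in\{0,1\}$, the jump caused by an event is at most
$u|B|\,\phi^*_\sigma(y)|\alpha-\bar w|$. The offspring has the type of one of
boundedly many potential parents, so $\EE|\alpha-\bar w|^2\leq Cf_2(\bar w)$.
Therefore
\begin{equation}\label{qv}
\langle\mathcal M\rangle_t\leq Cu\int_0^t
\langle h^{(2)}_\sigma,(\phi^*_\sigma)^2\rangle\,d\sigma,
\qquad
\int(\phi^*_\sigma)^2\leq b_\sigma:=\frac C{t_1+t-\sigma}.
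\end{equation}
The interval $[0,t_0]$ contributes at most $Ct_0/t_1$. On the rest we use
Lemma~\ref{lem:lag} with $\tau=t_0$, at a cost of $C\sqrt{t_0/t_1}=C\delta^4$, and
then \eqref{het}. This gives
\[
\|\langle\mathcal M\rangle_t\|_p\leq C\delta^4+\frac{Cu}Z\int_0^tb_\sigma\,d\sigma
\leq C\delta\log N .
\]
The jumps of $\mathcal M$ are at most $C/(\ell^2t_1)\leq C\delta$. By the
Burkholder-Rosenthal inequality, $\|\mathcal M_t\|_p\leq C\sqrt{\delta\log N}$.

We have shown that
\begin{equation}\label{mild}
W_t=P_tW_0+\int_0^tP_{t-\sigma}F(W_\sigma)\,d\sigma+\mathcal E_t,
\qquad\|\mathcal E_t(x)\|_p\leq C\sqrt{\delta\log N}.
\end{equation}
The function $v$ solves the same equation with $\mathcal E=0$, and $F$ is
Lipschitz on $[0,1]$. Gronwall's lemma gives the pathwise bound
\begin{equation}\label{gron}
|W_t-v(t,\cdot)|\leq|\mathcal E_t|+C\int_0^tP_{t-\sigma}|\mathcal E_\sigma|\,d\sigma ,
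\end{equation}
and we conclude by taking $L^p$ norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
Take $\ell=L_n$, so that $N\to\infty$. By Proposition~\ref{prop:q} and
\eqref{sizes}, $\widetilde a\to\ba$ and $\widetilde b\to\bb$. Also $W_0\to w_0$ in
$L^1_{\rm loc}$. By Gronwall's lemma, the solution in Proposition~\ref{prop:main}
converges pointwise at positive times to the solution in the theorem. For
$\psi\in C_c^\infty$ we have
$|\langle w_t-W_t,\psi\rangle|\leq t_1\|\Delta\psi\|_1\to0$, and such $\psi$
suffice.
\end{proof}

\subsection{Curvature flow (proof of Theorem~\ref{thm:flow})}\label{sec:flow}

We apply Proposition~\ref{prop:main} on the scale $\ell=L_n\ba_n^{-1/2}$ of the
width of the zone. Assumption~\ref{ass} gives $\ell\geq L_n^{49/50}$. Hence
$N\geq N_n/2$ and $\ba_n\leq(2N)^{1-\theta}$. In particular
$Z_n-Z(\ell)=O(u\log N)=o(Z(\ell))$. By Proposition~\ref{prop:q} and
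\eqref{sizes},
\[
\widetilde a\to1,\qquad\widetilde b=(1+o(1))\,\bb_n/\ba_n .
\]
In units of $L_n$, the equation $\partial_tv=\Delta v+F(v)$ therefore becomes
$(AC_\ep)$ with
\[
\ep=(\widetilde a\,\ba_n)^{-1/2}\geq cN^{-(1-\theta)/2},\qquad
\nu_\ep=\ep\,\widetilde b\,\ba_n\to\nu .
\]

Fix the time $t$ in the theorem. Put $h=t/\lceil\ba_nt\rceil$, so that
$h\sim\ep^2$, and
\[
U_k=P_{t_1/\ba_n}w^n_{kh}.
\]
By the Markov property and Proposition~\ref{prop:main},
\[
\|U_{k+1}(x)-\cS_hU_k(x)\|_p\leq C_p\sqrt{\log N/N}\qquad\text{for all }k,\ x,\ p .
\]
Both $U_{k+1}$ and $\cS_hU_k$ are Lipschitz in $x$ with constant $CN^5$. Fix $M'$.
Apply Markov's inequality, with $p$ large, at the points of a grid of mesh
$N^{-6}$. With probability tending to one,
\begin{equation}\label{orbit}
|U_{k+1}-\cS_hU_k|\leq N^{-1/2+\theta/4}=o(\ep)
\qquad\text{on }B(0,N^{M'}),\text{ for all }k\leq N^{M'}.
\end{equation}

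For $\varsigma>0$, let $G_\sigma$ be the set of points of $D_\sigma$ at distance
more than $\varsigma e^{A\sigma}$ from $\partial D_\sigma$. Its velocity is that
of $D_\sigma$ minus $A\varsigma e^{A\sigma}$. Its curvature differs from that of
$D_\sigma$ by $O(\varsigma e^{A\sigma})$. If $A$ is large and then $\varsigma$ is
small, $(G_\sigma)$ is a smooth family with $V<\nu-\kappa$. For small $\beta$ and
large $n$ we have $U_0\geq\frac12+\beta$ on the $\beta$-neighbourhood of $G_0$.
On the event \eqref{orbit}, Proposition~\ref{prop:det} applies, and $U_{t/h}\to1$
uniformly on compact subsets of $G_t$.

For the other phase take
\[
G'_\sigma=\{x:\operatorname{dist}(x,D_\sigma)>\varsigma e^{A\sigma},\
|x|<R-(\nu+2)\sigma\}
\]
with $R$ large. Both parts of its boundary satisfy $V<-\nu-\kappa$. Applying
Proposition~\ref{prop:det} to $1-U_k$, we find that $U_{t/h}\to0$ uniformly on
compact subsets of $G'_t$.

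Letting $\varsigma\to0$ and $R\to\infty$, we get $U_{t/h}\to\1_{D_t}$ in
$L^1_{\rm loc}$, in probability. As before,
$\langle w^n_t-U_{t/h},\psi\rangle\to0$ for $\psi\in C_c^\infty$. Testing against
$\psi\geq0$ supported inside or outside $D_t$, and using $0\leq w^n_t\leq1$,
completes the proof.\qed

\subsection{Blocking and invasion (proof of Theorem~\ref{thm:block})}

We extend the process from $\Omega$ to the plane in two ways. Each has an
exceptional set $\Sigma$.
\begin{enumerate}
\item[(I)] Extend $w$ by zero, and let $\Sigma=\Omega^c$.
\item[(II)] Restrict $w$ to $\{x_1<0\}$ and reflect it evenly in $\{x_1=0\}$. Let
$\Sigma=\{0\}\times[-r_0,r_0]$ be the opening.
\end{enumerate}
The following is proved in Appendix~\ref{app:wall}.

\begin{proposition}\label{prop:wall}
Consider either extension in units of $\ell$, and let $R(x)$ be the distance from
$x$ to $\Sigma$ in these units. In the setting of Proposition~\ref{prop:main},
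\[
|W_t(x)-v(t,x)|\leq Ce^{-R(x)}+Y_t(x),\qquad
\|Y_t(x)\|_p\leq C\sqrt{\log N/N}.
\]
\end{proposition}

At a fixed distance from $\Sigma$ in units of $L_n$, we have $R\geq c/\ep$, so
$e^{-R}=o(\ep)$. The argument of Section~\ref{sec:flow} then gives the bound $o(\ep)$ of
\eqref{orbit} at all such points. We may therefore use any barrier that stays a
positive distance from $\Sigma$. The geometric choices below follow
\cite{EGL22,BBC16}.

\emph{Blocking.} Use extension (II), for which $U_0=0$. Choose $\rho>r_0$ with
$\nu\rho<1$ and $K\subset\{|x|>\rho\}$. Choose $R'>\rho+2$ with
$K\subset B(0,R')$. For $t\in[1,N_n^M]$ put
\[
G_\sigma=\{\rho<|x|<R'+(\nu+2)(t-\sigma)\},\qquad0\leq\sigma\leq t .
\]
On the inner circle $V=0$ and $\kappa=-1/\rho$, so $V<-\nu-\kappa$. The same
inequality holds on the outer circle. We obtain a $\beta$-barrier for $-\nu$ which
avoids $\Sigma$, with $\beta$ independent of $t$ and $n$. Take $M'=M+2$ in
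\eqref{orbit} and apply Proposition~\ref{prop:det} to $1-U_k$. It shows that
$U_{t/h}\to0$ in probability, uniformly on a neighbourhood of $K$. All estimates
are uniform in $t$, and part~1 follows.

\emph{Invasion.} Use extension (I), and fix $\rho\in(1/\nu,r_0)$. The centres of
the closed discs of radius $\rho$ contained in $\Omega$ form a connected open set.
The interiors of these discs cover $\Omega$. Start with such a disc inside
$\{x_1>0\}$, and slide it smoothly, at speed less than $\nu-1/\rho$, to any other
such disc, where it stops. This family satisfies $V<\nu-\kappa$ and avoids
$\Sigma$. By Proposition~\ref{prop:det}, at each time $t$ after its arrival,
$U_{t/h}\to1$ in probability on compact subsets of the final disc. Finitely many
discs cover $K$, which proves part~2.\qed

\subsection{Other selection rules (proof of Theorem~\ref{thm:rules})}
\label{sec:rules}

Here $u$ is fixed, so $Z\asymp N\asymp\log\ell$. Start $k$ lineages as in the
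definition of $q_k$, and let $\cP_t$ be the partition that they have formed by
unscaled time $t$. If $\cP$ has three blocks, of sizes $j_1,j_2,j_3$, put
$c_\cP=1-\lambda_{j_1}-\lambda_{j_2}-\lambda_{j_3}$. Define
\begin{equation}\label{Clambda}
q_\lambda(t)=\sum_{\cP\text{ with three blocks}}c_\cP\,\PP[\cP_t=\cP],\qquad
C_\lambda(u)=\lim_{L\to\infty}Z(L)^3q_\lambda(L^2).
\end{equation}
At the end of Appendix~\ref{app:q} we show that the limit exists, and that it is
positive for majority rules.

Use $q_\lambda$ in place of $q_3$ in the definition of $\widetilde a$. Since
$C_\lambda(u)>0$, the bound \eqref{rate} persists. Now $h^{(3)}$ is the mean of
$\lambda_{\alpha_1+\dots+\alpha_k}-\alpha_1$, and only \eqref{hk} needs a new
proof. We condition as before and distinguish cases by the partition at time $t_0$.

With one block the contribution is zero. Suppose that there are two blocks, of
sizes $j$ and $k-j$ and types $\alpha'$ and $\alpha''$. By symmetry of the rule,
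the offspring has mean $\lambda_j\alpha'+\lambda_{k-j}\alpha''$. This is linear,
with coefficients summing to one, so the contribution is $O(\delta^4)$.

Three blocks occur with probability at most $\binom k3q_3\leq CZ^{-3}$, and they
decouple exactly as in Lemma~\ref{lem:eff}. If their types are independent with
mean $v$, the offspring has mean
\[
v^3+(2+c_\cP)v^2(1-v)+(1-c_\cP)v(1-v)^2=v+c_\cP f_3(v).
\]
Finally, four or more blocks occur with probability at most $CZ^{-6}=O(\delta^6)$,
by Proposition~\ref{prop:q}. Hence
\[
\EE h^{(3)}_{t_1}(y)=q_\lambda(\ell^2t_0)f_3(W_0(y))+O(Z^{-3}\delta\log N+\delta^4).
\]
This gives \eqref{sel}, and the remaining arguments are unchanged.\qed

\appendix

\section{Proof of Proposition~\ref{prop:q}}\label{app:q}

We follow the survival probability through a sequence of scales, an idea taken
from \cite{CMP10}. Space and time are unscaled, and constants may depend on $k$.
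Put $K=\binom k2$ and $A=K+1$. Let $\tau$ be large and
$\tau'-\tau\in[\sqrt\tau,2\sqrt\tau]$, and write
\[
t=e^{2\tau},\qquad t'=e^{2\tau'},\qquad Z=1+u\tau,\qquad Z'=1+u\tau' .
\]
Note that $u/Z\leq1/\tau$. Call $k$ points \emph{$\tau$-spread} if all their
mutual distances lie in $[e^\tau\tau^{-A},e^\tau\tau^A]$. By
Lemma~\ref{lem:pair}(1) and Chebyshev's inequality,
\begin{equation}\label{spread}
\PP[\text{no coalescence by time }t,\text{ positions not $\tau$-spread}]
\leq C\tau^{-2A}.
\end{equation}

\begin{lemma}\label{lem:step}
From a $\tau$-spread configuration, the probability of no coalescence within time
$t'-t$ is $(Z/Z')^K\big(1+O(\tau^{-1}\log\tau)\big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pair}(2), each pair coalesces with probability
\[
1-Z/Z'+O(\tau^{-1}\log\tau),\qquad\text{where }1-Z/Z'=O(\tau^{-1/2}).
\]
By Bonferroni's inequalities, it suffices to show that two different pairs both
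coalesce with probability $O(1/\tau)$.

Let $\sigma$ be the time of the first encounter, and let $\{i,j\}$ be a pair
involved in it. Put $\sigma_0=t\tau^{-4A}$ and $\rho=e^\tau\tau^{-2A-1}$. By Doob's
inequality, $\PP[\sigma\leq\sigma_0]\leq C\tau^{-2A}$. Before $\sigma$ the lineages
are the independent walks. Of two different pairs, the second contains a walk
which is not in the first. So by \eqref{llt}, the probability at time $\sigma'$
that the first pair is within distance $2$ and the second within distance $\rho$
is at most $C\rho^2/\sigma'^2$. Encounters occur at a bounded rate. Therefore the
probability that $\sigma_0<\sigma<\infty$, and that a pair other than $\{i,j\}$ is
within distance $\rho$ at time $\sigma-$, is at most
\[
C\int_{\sigma_0}^\infty\frac{\rho^2}{\sigma'^2}\,d\sigma'=C\tau^{-2}.
\]

Outside these events, each pair other than $\{i,j\}$ is at distance at least
$\rho-2$ at time $\sigma$. By the strong Markov property and
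Lemma~\ref{lem:pair}(3), it coalesces in the remaining time with conditional
probability $O(\tau^{-1/2})$. By \eqref{enc},
$\PP[\sigma\leq t'-t]=O(\tau^{-1/2})$. The product is $O(1/\tau)$, as required.
\end{proof}

Let $Q(\tau)=(1+u\tau)^Kq_k(e^{2\tau})$. By \eqref{spread} and
Lemma~\ref{lem:step},
\begin{equation}\label{rec}
Q(\tau')=Q(\tau)\big(1+O(\tau^{-1}\log\tau)\big)+O(\tau^{-2}),
\end{equation}
uniformly in $u$. Any $\tau$ and $\tau''\geq2\tau$ can be joined by a chain of such
steps. Along the chain, the errors in \eqref{rec} sum to $O(\tau^{-1/2}\log\tau)$.
Thus $Q$ is bounded and converges to a limit $C_k(u)$, uniformly in $u$. The
construction by proposals makes sense for $u=0$, when $Q\equiv1$, and it shows that
$Q(\tau)$ is continuous in $u\in[0,1]$. Hence $C_k$ is continuous and $C_k(0)=1$.

For positivity, fix a large $\tau_0$. With a positive probability not depending on
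$u$, the walks $X_i$ are $\tau_0$-spread at time $e^{2\tau_0}$, and no proposal up
to that time has covered a second walk. Indeed, distinct points can be pulled apart
one at a time, since an extreme point of their convex hull lies in a ball which
misses the others. Condition on this event and on the positions at time
$e^{2\tau_0}$. The bound \eqref{spread}, and hence \eqref{rec}, holds for the
conditional probabilities along any chain starting at $\tau_0$. The conditional
version of $Q$ is at least $1$ at $\tau_0$. If $\tau_0$ is large enough, it stays
above $1/2$ along the chain. So $C_k(u)>0$.\qed

\subsubsection*{The limit in \eqref{Clambda}}

Fix $u$ and a partition $\cP$ with three blocks. If $\cP_{t'}=\cP$, then either
$\cP_t=\cP$ or $\cP_t$ has at least four blocks. The second event has probability
$O(\tau^{-6})$. Apply \eqref{spread} and Lemma~\ref{lem:step} to the three blocks.
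It follows that $(1+u\tau)^3\PP[\cP_{e^{2\tau}}=\cP]$ satisfies \eqref{rec}, and
so it converges. With positive probability, the lineages merge into the blocks of
$\cP$ and are $\tau_0$-spread at time $e^{2\tau_0}$. The argument just given then
shows that the limit is positive. For the majority of an odd number $k$ of parents,
every $c_\cP$ is $0$ or $1$, and $c_\cP=1$ for the block sizes
$1,\frac{k-1}2,\frac{k-1}2$. Hence $C_\lambda(u)>0$.

\section{Proof of Proposition~\ref{prop:wall}}\label{app:wall}

We use the units and notation of Section~\ref{sec:eff}, applied to the extended
process. We claim that \eqref{mild} holds with an additional deterministic error
bound $Ce^{-R(x)}$. The proposition then follows from \eqref{gron}. Indeed, $R$ is
$1$-Lipschitz, so $P_\sigma e^{-R}\leq Ce^{-R}$ for $\sigma\leq T$.

The claim is trivial if $R(x)\leq4$. Otherwise, replace $\phi_\sigma$ in the proof
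of Proposition~\ref{prop:main} by $\chi\phi_\sigma$. Here $\chi$ is a smooth
cut-off with bounded derivatives, equal to one on $B(x,R(x)/2)$ and supported in
$B(x,R(x)-1)$. Gaussian tail bounds give
\[
\|(1-\chi)\phi_\sigma\|_1+\|(\partial_\sigma+\Delta)(\chi\phi_\sigma)\|_1
\leq Ce^{-R(x)} .
\]
These quantities are multiplied only by the bounded functions $w$ and $F(W)$, so
they account for the additional error. It remains to check the other estimates at
points $y$ with $R(y)\geq1$.

\emph{Extension (I).} Events affecting such points act as in the plane. A lineage
started at $y$ comes within $2/\ell$ of $\Sigma$ before time $t_1$ with probability
$O(t_1)$. Until then the dual is the planar one. So \eqref{hk} and
Lemma~\ref{lem:eff} hold at $y$, and nothing else changes.

\emph{Extension (II).} Under reflected sampling, each potential parent has type
$1$ with probability equal to the average of the extended $w$ over the whole ball.
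The drift of $w(y)$ for $y_1<0$ is therefore given by the planar formula. By
symmetry, the same is true for $y_1>0$, so \eqref{semi} is valid. An event now
changes $w$ on part of its ball and on the mirror image of that part. This affects
only the constant in \eqref{qv}.

Lemma~\ref{lem:eff} remains true outside thin layers around the wall. A lineage
moves a distance $\delta^7/2$ within time $t_0$ with probability $O(\delta^2)$, by
Doob's inequality. Hence \eqref{het} holds when $|y_1|\geq\delta^7$. Using the
eighth moment, it moves a distance $\delta^{7/2}/2$ within time $t_1$ with
probability $O(\delta^4)$. Hence \eqref{hk} and \eqref{sel} hold when
$|y_1|\geq\delta^{7/2}$.

Inside the layers we use the bounds $h^{(2)}\leq1$ and $|H|\leq CN^3$. The first
layer adds at most
\[
C\delta^7\int_0^t(t_1+t-\sigma)^{-3/2}\,d\sigma\leq C\delta^3
\]
to $\langle\mathcal M\rangle_t$. The second adds at most
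\[
CN^3\delta^{7/2}\int_0^t(t_1+t-\sigma)^{-1/2}\,d\sigma\leq C\delta^{1/2}
\]
to the error in the selection term. Both are within the bound in \eqref{mild},
which proves the claim.\qed

\end{document}
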